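\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\sl Proof.}}{\hfill$\diamondsuit$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cJ}{{\cal J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The spectrum of the transfer operator\\ between the tent map and the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study, at every positive inverse temperature, the transfer operators of the maps $F_r$ by which Giampieri and Isola interpolate between the tent map and the Farey map. For the Farey map we prove that $(0,1]$ contains no eigenvalues and carries purely absolutely continuous spectrum. For $r<1$ we prove that the resonances are positive and simple, and that they fill $[0,1]$ according to a quantisation rule as $r\nearrow1$. This settles the conjecture of Giampieri and Isola, whose function space has to be corrected for $r<1$. The method also shows that the eigenvalues of Mayer's operator for the Gauss map are simple and alternate in sign for every real parameter $q>1/2$.
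\end{abstract}

\section{Introduction}

On spaces of holomorphic functions the transfer operator of an analytic expanding interval map has discrete spectrum, whereas a neutral fixed point produces a band $[0,1]$ of continuous spectrum \cite{Ru}, \cite{Is}, \cite{Pr}. To follow the passage between the two regimes, Giampieri and Isola \cite{GI} joined the tent map ($r=0$) to the Farey map ($r=1$) by a family $F_r$ of piecewise M\"obius maps, and let the Perron--Frobenius operators act on a single Hilbert space $\cH$. They showed that for $r=1$ the spectrum consists of $[0,1]$ and possibly some eigenvalues. They conjectured that for $r<1$ it is a countable subset of $[0,1]$ which becomes dense as $r\nearrow1$, and that for $r=1$ there are no eigenvalues (apart from $0$, which is always one).

The absence of non-zero eigenvalues for the Farey map was asserted in \cite{BGI}, for the signed operators at any inverse temperature $q>0$. That assertion was amended in \cite{BBCI1}, where the operators are shown to be non-negative but embedded eigenvalues are not excluded by a proof. The evidence against them is the numerical analysis of Prellberg \cite{Pr}. The spectrum for $0<r<1$ was explored numerically in \cite{BBCI2}, where the conjecture is still treated as open.

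In this paper we settle the conjecture and extend it to all $q>0$ and to both signs. The statement for $r=1$ is true. The statement for $r<1$ is false on $\cH$, where the spectrum contains the unit disk. It is true, in a sharper form, on a space $\cH_r$ which carries exactly the eigenfunctions analytic on $[0,1]$ and which equals $\cH$ at $r=1$. Both proofs rest on the fact that certain operators do not increase the number of sign changes. We do not treat negative or complex $q$.

Section \ref{pre} fixes the notation and explains why $\cH$ must be changed. In Section \ref{exp} we construct $\cH_r$ and show that for $r<1$ the spectrum is positive and simple, and fills $[0,1]$ at an explicit rate (Theorem \ref{th1}). In Section \ref{int} we determine the point spectrum of the Farey operators (Theorem \ref{th2}) by applying Sturm's theorem to a heat equation. In Section \ref{tra} we deduce that their continuous spectrum is purely absolutely continuous (Theorem \ref{th3}), and we find the position and spacing of the eigenvalues as $r\nearrow1$ (Theorem \ref{th4}). Finally, in Section \ref{ind} we prove that the eigenvalues of the induced operators are simple and alternate in sign (Theorem \ref{th5}). For the Gauss map with $q=1$ this last result is due to Alkauskas \cite{Al}.

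\section{Preliminaries}\label{pre}

For $r\in[0,1]$ set $\rho=2-r$ and $\delta=1-r$. The map $F_r$ is given by $F_r(x)=F_r(1-x)=\rho x/(1-rx)$ for $0\le x\le1/2$. Its inverse branches are
$$
\Phi_0(x)=\frac{x}{\rho+rx},\qquad \Phi_1(x)=1-\Phi_0(x).
$$
Throughout, $q>0$ is fixed, $\nu=2q$ and $p=\nu-1$. We set
$$
\cP_if(x)=\frac{\rho^q}{(\rho+rx)^{\nu}}\,f(\Phi_i(x)),\qquad \cP^\pm=\cP_0\pm\cP_1 .
$$
The Perron--Frobenius operator $\cP$ is $\cP^+$ with $q=1$. Polynomials which are odd (even) about $1/2$ lie in the kernel of $\cP^+$ (of $\cP^-$).

For $r<1$ we call $\lambda\ne0$ a {\sl resonance} if it is an eigenvalue of $\cP^\pm$ with an eigenfunction holomorphic near $[0,1]$. The case $r=0$ is elementary. Differentiating the eigenvalue equation many times shows that such an eigenfunction is a polynomial. Hence the resonances are the simple eigenvalues $2^{1-q-n}$, with $n\ge 0$ even for $\cP^+$ and odd for $\cP^-$.

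\subsection{Borel and Hankel transforms}

Let $dm=t^pe^{-t}dt/\Gamma(\nu)$. As in \cite{GI}, \cite{BGI}, $\cH$ is the space of functions
$$
\cB[\varphi](x)=x^{-\nu}\int_0^\infty e^{-t/x}e^t\varphi(t)\,dm(t),\qquad \varphi\in L^2(m),
$$
with the norm of $L^2(m)$. Put $c_n^2=\Gamma(n+\nu)/(n!\,\Gamma(\nu))$. The Laguerre polynomials $L_n^p$ form an orthogonal basis of $L^2(m)$, with $\|L_n^p\|=c_n$ and $\cB[L^p_n]=c_n^2(1-x)^n$. Thus the variable $w=1-x$ identifies $\cH$ with the space $\cA$ of holomorphic functions on $|w|<1$ having the orthonormal basis $e_n(w)=c_nw^n$, $n\ge0$.

The entire function
$$
j(z)=\sum_{k\ge0}\frac{(-z)^k}{k!\,\Gamma(k+\nu)}=z^{-p/2}J_p(2\sqrt z)
$$
satisfies, by the asymptotics of the Bessel function $J_p$,
\begin{equation}\label{jb}
|j(z)|\le C(1+|z|)^{1/4}e^{2|\Im\sqrt z|}.
\end{equation}
The Hankel transform $\cJ f(t)=\int_0^\infty j(st)f(s)s^pds$ is a self-adjoint unitary operator on $L^2(t^pdt)$, and $\cJ[e^{-at}]=a^{-\nu}e^{-t/a}$. For $r=1$ one has (\cite{GI}, \cite{BGI})
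\begin{equation}\label{farey}
\cP_0\cB[\varphi]=\cB[e^{-t}\varphi],\qquad \cP_1\cB[\varphi]=\cB[\cJ(e^{-t}\varphi)].
\end{equation}

For $\tau>0$ put $W_\tau f=\cJ(e^{-\tau t}\cJ f)$. By Weber's integral (\cite{Wa}, \S13.31), $W_\tau$ has the positive kernel $\tau^{-\nu}e^{-(t+s)/\tau}j(-ts/\tau^2)$ with respect to $s^pds$. Moreover $W_\tau1=1$ and
\begin{equation}\label{Wexp}
W_\tau[e^{-at}]=(1+a\tau)^{-\nu}e^{-at/(1+a\tau)}.
\end{equation}
Since the exponentials span a dense subspace, $W_\tau$ is a strongly continuous semigroup on $C_0[0,\infty)$.

\subsection{The spectrum on $\cH$ for $r<1$}

\begin{proposition}\label{disk}
For $q=1$ and $0\le r<1$, the spectrum of $\cP:\cH\to\cH$ contains the closed unit disk.
\end{proposition}

\begin{proof}
Here $\cH$ is the Bergman space of the disk $|x-1|<1$. Each $\Phi_i$ maps this disk into itself, so each $\cP_i$ is a contraction. If $0<|\lambda|<1$, there are infinitely many non-real $a$ with $\rho^{-1-a}=\lambda$, and they have $\Re a>-1$. The functions $x^a(\delta+rx)^{-a-2}$ then lie in $\cH$ and are independent eigenfunctions of $\cP_0$ with eigenvalue $\lambda$. So $\lambda-\cP_0$ is not Fredholm.

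For $r>0$ the image of the disk under $\Phi_1$ is relatively compact in it. Hence $\cP_1$ is compact and $\lambda-\cP$ is not Fredholm either. For $r=0$, the duplication formula for the Hurwitz zeta function shows that $\zeta(-a,x/2)+\zeta(-a,1-x/2)\in\cH$ is an eigenfunction of $\cP$ with eigenvalue $2^{-1-a}=\lambda$.
\end{proof}

\begin{remark}
Thus $\cP$ is not of trace class on $\cH$, contrary to what is stated in \cite{GI} and repeated in \cite{DIK}, \cite{BBCI2}. The eigenvalue computation in \cite{GI} takes into account only the eigenfunctions analytic at the origin. The trace formula found there is correct on the space introduced next.
\end{remark}

\section{The expanding case}\label{exp}

\subsection{A Hilbert space adapted to $r$}

\begin{definition}
For $0<r\le1$, $\cH_r$ is the space of functions $f(x)=g(\sqrt r\,(1-x))$ with $g\in\cA$, normed by $\|f\|=\|g\|$.
\end{definition}

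Its elements are holomorphic in $|x-1|<r^{-1/2}$, and $\cH_r\subseteq\cH_1=\cH$. In the variable $w=\sqrt r\,(1-x)$ the branches $\Phi_0,\Phi_1$ become
$$
\Psi_0(w)=\frac{\sqrt r+\delta w}{2-\sqrt r\,w},\qquad \Psi_1(w)=\frac{\sqrt r-w}{2-\sqrt r\,w}.
$$
For $|w|\le1$ we have $|\Psi_1|\le2/3$ and $|\Psi_0|\le1$, the last inequality being strict if $r<1$. The operators $\cP_0,\cP_1,\cP^\pm$ become
$$
M_rg=\frac{\rho^q\,g\circ\Psi_0}{(2-\sqrt r\,w)^{\nu}},\qquad N_rg=\frac{\rho^q\,g\circ\Psi_1}{(2-\sqrt r\,w)^{\nu}},\qquad P^\pm_r=M_r\pm N_r .
$$
Matrices refer to the basis $e_n$ unless otherwise stated. For $-1<b<1$ we use the standard unitary involution of $\cA$
$$
U_bg(w)=(1-b^2)^q(1-bw)^{-\nu}g\Big(\frac{b-w}{1-bw}\Big).
$$

\begin{lemma}\label{str}
The operators $M_r$ and $N_r$ are bounded and self-adjoint on $\cA$, with real matrices.
\begin{enumerate}
\item $0\le M_r\le1$. For $r<1$ the orthonormal basis $\chi_n=U_{\sqrt r}\,e_n$ satisfies $M_r\chi_n=\rho^{-n-q}\chi_n$. The map $r\mapsto M_r$ is norm continuous for $r<1$ and strongly continuous at $r=1$.
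\item The eigenvalues of $N_r$ are $(-1)^n\kappa^{n+q}$, $n\ge0$, where $\kappa=4\rho/(1+\sqrt{1+4\rho})^2\le1/2$.
\item There is $\theta\in(0,1)$, independent of $r$, such that $N_r=\Theta\tilde N_r\Theta$. Here $\Theta e_n=\theta^ne_n$, and $\tilde N_r$ is real, symmetric, of trace class and continuous in $r$ in trace norm.
\item $M_r=VV^*$ and $N_r=VSV^*$, where $Se_n=(-1)^ne_n$ and
\begin{equation}\label{V}
V_{jn}=\Big(\frac\rho4\Big)^{(n+q)/2}\,\frac{c_j}{c_n}\Big(\frac{\sqrt r}2\Big)^{j-n}\binom jn .
\end{equation}
In particular $P_r^\pm=V(1\pm S)V^*\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\sum_ne_n(v)e_n(w)=(1-vw)^{-\nu}$ we get
\begin{equation}\label{ker}
\begin{split}
\sum_ne_n(v)\,M_re_n(w)&=\rho^q\big(2-\sqrt r(v+w)-\delta vw\big)^{-\nu},\\
\sum_ne_n(v)\,N_re_n(w)&=\rho^q\big(2-\sqrt r(v+w)+vw\big)^{-\nu}.
\end{split}
\end{equation}
Both kernels are symmetric in $v,w$, so the matrices are real and symmetric.

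1) For $r<1$ we have
\begin{equation}\label{chi}
\chi_n(w)=c_n\delta^q(\sqrt r-w)^n(1-\sqrt r\,w)^{-n-\nu},
\end{equation}
and substitution gives $M_r\chi_n=\rho^{-n-q}\chi_n$. For $r=1$ use (\ref{farey}). Strong continuity holds because $\|M_r\|\le1$ and each $M_re_n$ is continuous in $r$. For $r<1$ it improves to norm continuity, since $U_{\sqrt r}M_rU_{\sqrt r}$ is compact and norm continuous and $U_b$ is strongly continuous.

3) The second kernel in (\ref{ker}) equals $\rho^q(2-\sqrt r\,w)^{-\nu}(1-v\Psi_1(w))^{-\nu}$. It is therefore holomorphic and bounded, uniformly in $r$, on a bidisk of radius larger than $1$. Cauchy's estimates give $|(N_r)_{jk}|\le C\theta^{2(j+k)}$ for some $\theta<1$, and the claim follows.

2) Let $b\in(0,1)$ be the fixed point of $\Psi_1$. One computes $\Psi_1'(b)=-\kappa$. Then $U_bN_rU_b$ is triangular, with diagonal entries $\kappa^q(-\kappa)^n$. Being self-adjoint, it is diagonal.

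4) Put $B=2(1-\sqrt r\,v/2)(1-\sqrt r\,w/2)$. The two kernels in (\ref{ker}) are $\rho^q(B\mp\rho vw/2)^{-\nu}$. For small $v,w$ the binomial series turns them into
$$
\sum_n(\pm1)^nc_n^2(\rho/4)^{n+q}g_n(v)g_n(w),\qquad g_n(w)=w^n(1-\sqrt r\,w/2)^{-n-\nu}.
$$
Expanding $g_n$ gives the stated identities between matrices. Finally $V$ is bounded because $VV^*=M_r$ is.
\end{proof}

\begin{lemma}\label{schur}
For $0<r\le1$, both $P_r^-$ and the compression of $P^+_r$ to $e_0^\perp$ have norm at most $\rho^{-q}$.
\end{lemma}

\begin{proof}
By (\ref{V}) the matrix of $P_r^\pm$ has non-negative entries. Apply the identity $\cP^\pm f(0)=\rho^{-q}(f(0)\pm f(1))$ to $f(x)=e_k(\sqrt r(1-x))$ with $k\ge1$. This gives $\sum_j(P^\pm_r)_{jk}b_j=\rho^{-q}b_k$, where $b_j=c_jr^{j/2}>0$. By Schur's test the compression to $e_0^\perp$ has norm at most $\rho^{-q}$. Moreover $P_r^-e_0=0$.
\end{proof}

\subsection{The spectrum of $\cP^\pm$ for $r<1$}

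We write $A[I,J]$ for the minor of a matrix $A$ with rows $I$ and columns $J$, which are increasing $k$-tuples. We use the following fact (\cite{GV}, Corollary 2): {\sl the minor $[I,L]$ of the matrix $\binom jn$ is positive if $I\ge L$ componentwise, and is zero otherwise.} The next lemma is the classical argument of Gantmacher and Krein \cite{GK}.

\begin{lemma}\label{gk}
Let $A\ge0$ be a compact operator on $\ell^2$. Suppose that for each $k\ge1$ there is a non-empty set ${\cal I}_k$ of $k$-tuples such that $A[I,J]>0$ for $I,J\in{\cal I}_k$ and $A[I,J]=0$ otherwise. Then $A$ has infinitely many non-zero eigenvalues, and they are all simple.
\end{lemma}

\begin{proof}
Let $\lambda_0\ge\lambda_1\ge\dots$ be the eigenvalues. The exterior power $\wedge^kA$ has positive entries on $\ell^2({\cal I}_k)$ and vanishes on its orthogonal complement. By the Perron--Frobenius theorem its largest eigenvalue $\lambda_0\cdots\lambda_{k-1}$ is positive and simple. So it exceeds $\lambda_0\cdots\lambda_{k-2}\lambda_k$, that is, $\lambda_{k-1}>\lambda_k$.
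\end{proof}

\begin{theorem}\label{th1}
Let $0<r<1$. On $\cH_r$ the operator $\cP^\pm$ is self-adjoint, non-negative and of trace class. Its non-zero eigenvalues $\lambda_0>\lambda_1>\dots>0$ are simple and are exactly its resonances. Moreover $\lambda_1\le\rho^{-q}$ and
\begin{equation}\label{fill}
|\lambda_n-\rho^{-n}|\le\delta\Big(q+2+\log_2\frac1\delta\Big)\qquad\hbox{for all } n\ge1 .
\end{equation}
For the Perron--Frobenius operator $\lambda_0=1$.
\end{theorem}

\begin{proof}
The first statement is contained in Lemma \ref{str}. By the Cauchy--Binet formula,
$$
P^\pm_r[I,J]=2^k\sum_LV[I,L]\,V[J,L],
$$
where $L$ runs over the $k$-tuples of even (respectively odd) integers. Let $L_0$ be the smallest of these tuples. Up to positive diagonal factors, $V$ is the matrix $\binom jn$. So Lemma \ref{gk} applies with ${\cal I}_k=\{I:I\ge L_0\}$, and the eigenvalues are simple.

Every element of $\cH_r$ is holomorphic near $[0,1]$. Conversely, let $f$ be holomorphic near $[0,1]$ with $\cP^\pm f=\lambda f$, $\lambda\ne0$. For small $\epsilon>0$, both branches map the disk $|w|<1+\epsilon$ into a compact subset of itself, so they contract its hyperbolic metric uniformly. They also preserve the interval $0\le x\le1$. For large $n$, all $n$-fold compositions therefore map this disk into the domain of $f$. Then $f=\lambda^{-n}(\cP^\pm)^nf$ extends to the disk, and $f\in\cH_r$.

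The bound on $\lambda_1$ follows from Lemma \ref{schur} and the min-max principle. For $q=1$ the function $1/(\delta+rx)$ is fixed by $\cP$, so $\lambda_0=1$.

Counting from zero, the $k$-th singular value of $N_r$ is at most $2^{-k}$. Weyl's inequalities give
$$
\lambda_n\ge\rho^{-n-k-q}-2^{-k},\qquad \lambda_n\le\rho^{-n+k-q}+2^{-k}\quad(n\ge k).
$$
For $1\le n<k$ we use $\lambda_n\le1$ instead. Since $|\rho^{-a}-\rho^{-b}|\le\delta|a-b|$ for $a,b\ge0$, we get $|\lambda_n-\rho^{-n}|\le(k+q)\delta+2^{-k}$. Now take $k=\lceil\log_2(1/\delta)\rceil$.
\end{proof}

\begin{remark}
For $r=1$, a formula equivalent to Lemma \ref{str}(4) is given in \cite{BBCI1}, where the minors of order two are shown to be non-negative.
\end{remark}

\section{The intermittent case}\label{int}

In this section $r=1$.

\subsection{Sign changes}

Let $Z(f,R)$ be the number of sign changes of $f$ on $(0,R]$. We need a version of Sturm's theorem for the equation
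\begin{equation}\label{heat}
u_\tau=t\,u_{tt}+\nu\,u_t .
\end{equation}
The argument is classical (see \cite{Mat}, \cite{An}). We include it because (\ref{heat}) degenerates at $t=0$.

\begin{lemma}\label{sturm}
Let $R:[0,1]\to(0,\infty)$ be continuous and $\Omega=\{(\tau,t):0\le\tau\le1,\ 0\le t\le R(\tau)\}$. Let $u:\Omega\to[-\infty,\infty]$ be continuous, and a finite $C^2$ solution of (\ref{heat}) where $\tau>0$. If $u(\tau,R(\tau))>0$ for all $\tau$, then
$$
Z(u(1,\cdot),R(1))\le Z(u(0,\cdot),R(0)).
$$
\end{lemma}

\begin{proof}
We claim that every component of $\{u\ne0\}$ meets the edge $\tau=0$. Suppose that one does not, and that $u>0$ on it, say. It cannot meet the edge $t=R(\tau)$, since it would then contain that whole edge. So $v=e^{-\tau}u$ attains a positive maximum over this component at a point with $\tau>0$ and $t<R(\tau)$. At this point $v_\tau\ge0$. Also $tv_{tt}+\nu v_t\le0$, both when $t>0$ and when $t=0$, because $\nu>0$. This contradicts $v_\tau=tv_{tt}+\nu v_t-v$.

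Now take $a_0<\dots<a_n$ at which $u(1,\cdot)$ has alternating signs. Join each $(1,a_i)$, within its component, to a point $(0,b_i)$. Consecutive paths are disjoint and $\Omega$ is a topological disk, so $b_i<b_{i+1}$. Hence $u(0,\cdot)$ has at least $n$ sign changes.
\end{proof}

The following proposition is the main step of the paper. We state it for a pair of functions in view of Section \ref{ind}.

\begin{proposition}\label{key}
Let $\lambda=e^{-t_0}>0$ and $\gamma>0$ satisfy $\lambda+\gamma^2>1$. Let $\varphi,\psi$ be real functions in $L^1(t^pe^{-3t/4}dt)$ such that
\begin{equation}\label{pair}
(\lambda-e^{-t})\varphi=\gamma\,\cJ(e^{-t}\psi),\qquad(\lambda-e^{-t})\psi=\gamma\,\cJ(e^{-t}\varphi).
\end{equation}
Then $\varphi$ and $\psi$ are meromorphic in the plane, with at most simple poles at the points $t_k=t_0+2\pi ik$, $k\in\Z$. If $\varphi$ has no pole at $t_0$, then $\varphi=\psi=0$.
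\end{proposition}

\begin{proof}
{\sl Step 1: bounds.} By (\ref{jb}) the right-hand sides of (\ref{pair}) are entire, and polynomially bounded for $t\ge0$. This gives the first assertion, and shows that $\varphi,\psi$ are polynomially bounded as $t\to+\infty$.

Put $b=|\Im\sqrt t|$, so that $b^2=(|t|-\Re t)/2$. Using (\ref{jb}) again, with $2b\sqrt s-s=b^2-(\sqrt s-b)^2$, we get $|\cJ(e^{-t}\psi)|\le C(1+|t|)^ce^{b^2}$ for some $c$. At distance at least $1$ from the points $t_k$ we have $|\lambda-e^{-t}|\ge C^{-1}\max(1,e^{-\Re t})$. Therefore at such points
\begin{equation}\label{growth}
|\varphi(t)|\le C(1+|t|)^c\,e^{(|t|-|\Re t|)/2}.
\end{equation}

By integrability, $\psi$ has no pole on $(0,\infty)$, and it can have one at $0$ only if $\nu>1$. So
\begin{equation}\label{split}
e^{-t}\psi=a\,\frac{e^{-t}}t+\psi_1,\qquad \frac{e^{-t}}t=\int_1^\infty e^{-\alpha t}d\alpha ,
\end{equation}
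where $\psi_1$ is continuous on $[0,\infty)$, $|\psi_1|\le Ce^{-t/2}$, and $a=0$ if $\nu\le1$.

{\sl Step 2: the case where $\varphi$ is entire.} Then (\ref{growth}) holds everywhere, by the maximum principle. So $\varphi$ is of exponential type and is polynomially bounded on $\R$. Its indicator in the direction $\vartheta$ is at most $(1-|\cos\vartheta|)/2$. The indicator is trigonometrically convex, so for $\epsilon\le|\vartheta|\le\pi-\epsilon$ it is at most
$$
\frac{1-\cos\epsilon}{2\sin\epsilon}\,|\sin\vartheta|.
$$
Letting $\epsilon\to0$, we see that $\varphi$ has exponential type zero. A function of type zero which is polynomially bounded on $\R$ is a polynomial (\cite{Bo}, Chapter 6).

On the other hand $\cJ\psi_1\in L^2(t^pdt)$, and if $\nu>1$ then $\cJ(e^{-t}/t)=\int_1^\infty\alpha^{-\nu}e^{-t/\alpha}d\alpha\to0$ as $t\to\infty$. The first equation in (\ref{pair}) therefore forces the polynomial $\varphi$ to vanish, and the second gives $\psi=0$.

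From now on we assume that $\varphi$ is regular at $t_0$ but not entire, and we derive a contradiction. Since $\varphi$ is real, its poles come in conjugate pairs. Let $k\ge1$ be the least index such that $t_k$ is a pole.

{\sl Step 3: a solution of the heat equation.} For $\tau>0$ and $t\ge0$ put
$$
u(\tau,t)=\int_0^\infty j(st)\,e^{-\tau s}\varphi(s)\,s^pds .
$$
This function is smooth, and it solves (\ref{heat}) because $(t\partial_t^2+\nu\partial_t)j(st)=-s\,j(st)$. By (\ref{pair}),
\begin{equation}\label{rec}
\lambda u(\tau,\cdot)=u(1+\tau,\cdot)+\gamma\,W_\tau(e^{-t}\psi),\qquad u(1,\cdot)=\frac{\lambda-e^{-t}}\gamma\,\psi .
\end{equation}

We examine $W_\tau(e^{-t}\psi)$ for $0\le\tau\le1$, using (\ref{split}). The function $W_\tau\psi_1$ is continuous in $(\tau,t)$, and is $O(e^{-t/3})$ by positivity and (\ref{Wexp}). If $\nu>1$, then
$$
W_\tau(e^{-t}/t)=\int_1^\infty(1+\alpha\tau)^{-\nu}e^{-\alpha t/(1+\alpha\tau)}\,d\alpha .
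$$
For $\alpha\le1/\tau$ the integrand is at most $e^{-\alpha t/2}$, and the remaining part of the integral is at most $C\tau^{-1}e^{-t/(2\tau)}$. So this function is continuous except at $(0,0)$, and is $O(e^{-t/2})$ as $t\to\infty$. At $(0,0)$ it tends to $+\infty$, by Fatou's lemma.

Hence $u$ extends to a continuous map $[0,1]\times[0,\infty)\to[-\infty,\infty]$, and
\begin{equation}\label{u0}
u(0,\cdot)=\frac{\lambda+(\gamma^2-1)e^{-t}}{\lambda\gamma}\,\psi .
\end{equation}
The factor in front of $\psi$ is positive for $t\ge0$, since $\lambda+\gamma^2>1$. Moreover, uniformly in $\tau\in[0,1]$,
\begin{equation}\label{err}
\lambda u(\tau,t)=u(1+\tau,t)+O(e^{-t/3})\qquad(t\to\infty).
\end{equation}

{\sl Step 4: asymptotics.} Substitute $s=y^2$, and use the Hankel functions together with $2J_p=H_p^{(1)}+H_p^{(2)}$ and $H^{(1)}_p(e^{i\pi}z)=-e^{-ip\pi}H_p^{(2)}(z)$. We obtain
$$
u(1+\tau,t)=t^{-p/2}\int_{-\infty}^\infty H_p^{(1)}(2y\sqrt t)\,y^{p+1}e^{-(1+\tau)y^2}\varphi(y^2)\,dy,
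$$
where $\arg y=\pi$ on the negative axis. The singularity at $y=0$ is integrable because $p>-1$.

For $l\ge1$ let $y_l$ be the square root of $t_l$ in the first quadrant. Then $(\Im y_l)^2=(|t_l|-t_0)/2$ increases strictly with $l$. Write $y_k=\omega+i\beta$, with $\omega,\beta>0$. By (\ref{growth}), $\varphi(y^2)$ is polynomially bounded at infinity in every horizontal strip. So we may move the path to $\Im y=\beta'$, where $\beta<\beta'<\Im y_{k+1}$. We cross only the simple poles $y_k$ and $-\bar y_k$, and their contributions are complex conjugate.

In the closed upper half-plane $H_p^{(1)}(z)\sim(2/\pi z)^{1/2}e^{i(z-p\pi/2-\pi/4)}$ as $z\to\infty$. Hence the shifted integral is $O(e^{-2\beta'\sqrt t})$. Since $e^{-\tau y_k^2}=e^{-\tau t_0}e^{-2\pi ik\tau}$, the residues and (\ref{err}) give
\begin{equation}\label{asy}
u(\tau,t)=A\,t^{-p/2-1/4}e^{-2\beta\sqrt t-t_0\tau}\Big[\cos\big(2\omega\sqrt t-2\pi k\tau+\vartheta_0\big)+o(1)\Big]
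\end{equation}
as $t\to\infty$, uniformly in $\tau\in[0,1]$, with constants $A>0$ and $\vartheta_0\in\R$.

{\sl Step 5: counting.} Take a large integer $n$ and define $R(\tau)$ by
$$
2\omega\sqrt{R(\tau)}-2\pi k\tau+\vartheta_0=2\pi n .
$$
By (\ref{asy}), $u(\tau,R(\tau))>0$ for $0\le\tau\le1$. Lemma \ref{sturm} and (\ref{u0}) give
$$
Z(u(1,\cdot),R(1))\le Z(\psi,R(0)),
$$
and the right-hand side is finite because $\psi$ is meromorphic. By (\ref{asy}) at $\tau=0$, the function $\psi$ changes sign at least $2k$ times between $R(0)$ and $R(1)$. The factor $\lambda-e^{-t}$ in (\ref{rec}) changes sign at most once. Therefore
$$
Z(u(1,\cdot),R(1))\ge Z(\psi,R(1))-1\ge Z(\psi,R(0))+2k-1 .
$$
The two inequalities are incompatible, since $k\ge1$.
\end{proof}

\subsection{The point spectrum of $\cP^\pm$ for $r=1$}

\begin{theorem}\label{th2}
Let $r=1$ and $q>0$. The operators $\cP^\pm:\cH\to\cH$ have no non-zero eigenvalues, with one exception: for $q<1$ the operator $\cP^+$ has exactly one, which is simple and larger than $1$.
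\end{theorem}

\begin{proof}
The operators are non-negative. By (\ref{farey}), an eigenvalue $\lambda=e^{-t_0}>0$ gives a non-zero real $\varphi\in L^2(m)$ with
\begin{equation}\label{eig}
(\lambda-e^{-t})\varphi=\pm\cJ(e^{-t}\varphi).
\end{equation}
This is (\ref{pair}) with $\gamma=1$ and $\psi=\pm\varphi$. A pole at $t_0$ is incompatible with $\varphi\in L^2(m)$ if $\lambda<1$, and also if $\lambda=1$ and $q\le1$. Proposition \ref{key} excludes these cases.

Next let $q\ge1$ and $\lambda\ge1$. By (\ref{eig}), $\lambda\varphi=(1\pm\cJ)(e^{-t}\varphi)\in L^2(t^pdt)$. Put $F(x)=x^q\int_0^\infty e^{-xt}\varphi(t)t^pdt$ for $x>0$. The functions $x^qe^{-xt}$ have constant norm in $L^2(t^pdt)$ and tend weakly to zero as $x\to0$ or $x\to\infty$. So $F$ vanishes at both ends. Equation (\ref{eig}) becomes
$$
\lambda F(x)=\Big(\frac x{1+x}\Big)^qF(1+x)\pm\Big(\frac1{1+x}\Big)^qF\Big(1+\frac1x\Big).
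$$
The two weights have sum at most $1$. At the largest $x$ where $|F|$ attains its maximum, this gives $\lambda\max|F|<\max|F|$, which is impossible.

By Lemma \ref{schur}, $\cP^-$ has no eigenvalue above $1$, and $\cP^+$ has at most one, counted with multiplicity. The essential spectrum is $[0,1]$, so it remains to show that $\|\cP^+\|>1$ for $q<1$. (This reflects the phase transition found in \cite{PS}.) Consider
$$
\cQ_zf(x)=\sum_{n\ge1}z^n\cP_1\cP_0^{n-1}f(x)=\sum_{n\ge1}\frac{z^n}{(x+n)^{\nu}}f\Big(\frac1{x+n}\Big).
$$
For $q=z=1$ this operator fixes $f_*(x)=1/(1+x)$. For $q<1$, monotone convergence and compactness give $z<1$ with $\cQ_zf_*\ge f_*$ on $[0,1]$. Each word in $\cP_0,\cP_1$ occurs at most once in $\sum_k\cQ_z^k$. Hence
$$
\sum_nz^n\langle(P_1^+)^ne_0,e_0\rangle=\sum_nz^n\big((\cP^+)^n1\big)(1)\ge\sum_k\cQ_z^kf_*(1)=\infty ,
$$
and $\|\cP^+\|\ge1/z>1$.
\end{proof}

\section{From discrete to continuous spectrum}\label{tra}

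\subsection{The resolvent near the real axis}

Fix $0<a<b$ and let ${\cal R}$ be the rectangle $a<\Re t<b$, $|\Im t|<1$. Put
$$
K_r(t)=\Theta(e^{-t}-M_r)^{-1}\Theta ,
$$
and for $r<1$ put $h=\log\rho$ and $y=t/h-q$. We write $\hat g\in L^2(m)$ for the function corresponding to $g\in\cA$, so that $\cB[\hat g](x)=g(1-x)$.

\begin{lemma}\label{res}
For $r\le1$ close to $1$ there are operator-valued functions $A_r,E_r$ holomorphic in ${\cal R}$, with the following properties. They are norm continuous in $r$, locally uniformly in $t$. They are real and symmetric for real $t$, and $E_r(t)$ has rank one. For $r<1$,
$$
K_r=A_r-\cot(\pi y)\,E_r .
$$
For $r=1$, we have $K_1=A_1+iE_1$ if $\Im t>0$ and $K_1=A_1-iE_1$ if $\Im t<0$. Finally, $\widehat{\Theta g}$ is entire for every $g\in\cA$, and for real $t$
\begin{equation}\label{E1}
\langle E_1(t)g,g\rangle=\frac{\pi t^p}{\Gamma(\nu)}\,|\widehat{\Theta g}(t)|^2 .
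\end{equation}
\end{lemma}

\begin{proof}
For $r<1$ define
$$
\eta_{r,t}(w)=(1-\sqrt r\,\theta w)^{-\nu}\Big(1-\frac{\delta\theta w}{\sqrt r\,(1-\sqrt r\,\theta w)}\Big)^{y},\qquad
\omega_r(t)=\frac{\delta^\nu r^y\,\Gamma(y+\nu)}{h\,\Gamma(\nu)\Gamma(y+1)},
$$
$$
E_r(t)g=\pi e^t\omega_r(t)\,\langle g,\eta_{r,\bar t}\rangle\,\eta_{r,t}.
$$
As $r\nearrow1$ we have $h\sim\delta$. Hence, locally uniformly for $\Re t>0$ and $|w|<1/\theta$,
$$
\omega_r(t)\to\frac{t^pe^{-t}}{\Gamma(\nu)},\qquad
\eta_{r,t}(w)\to\frac{e^{-t\theta w/(1-\theta w)}}{(1-\theta w)^{\nu}}=\sum_n\theta^nL_n^p(t)w^n=:\eta_{1,t}(w).
$$
So $E_r$ converges in norm to a limit $E_1$. Since $\widehat{\Theta g}(t)=\langle g,\eta_{1,\bar t}\rangle$, this function is entire and (\ref{E1}) holds.

By (\ref{chi}), at $t=h(n+q)$ we have $\Theta\chi_n=(h\,\omega_r(t))^{1/2}\eta_{r,t}$. So $K_r$ has a simple pole there, with residue $-hE_r(t)/\pi$. These are the only poles of $K_r$ and of $\cot\pi y$ near $\overline{\cal R}$. Therefore $A_r:=K_r+\cot(\pi y)E_r$ is holomorphic near $\overline{\cal R}$.

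Since $M_r$ is self-adjoint and $|\cot\pi y|\le1+h/(\pi|\Im t|)$, we have $\|A_r(t)\|\le C/|\Im t|$ on $\overline{\cal R}$, uniformly in $r$. The maximum principle, applied to $(t-a)(t-b)A_r(t)$, shows that the $A_r$ are uniformly bounded on compact subsets of ${\cal R}$.

For non-real $t$, the operator $K_r(t)$ is norm continuous in $r\le1$, because $M_r$ is strongly continuous and $\Theta$ is compact. Also, as $r\nearrow1$, $\cot\pi y$ tends to $-i$ if $\Im t>0$ and to $i$ if $\Im t<0$. Vitali's theorem now gives the continuity in $r$ and the existence of the limit $A_1$ on all of ${\cal R}$.
\end{proof}

Since $E_r$ has rank one, there are holomorphic functions $\alpha_r,\beta_r$, real on the real axis and continuous in $r\le1$, such that for all complex $\sigma$
\begin{equation}\label{ab}
\det\big(1\mp\tilde N_r(A_r-\sigma E_r)\big)=\alpha_r+\sigma\beta_r .
\end{equation}
In particular $\alpha_1(t)+i\beta_1(t)$ is the boundary value at $\lambda=e^{-t}$ of the perturbation determinant $\det(1\mp N_1(\lambda+i0-M_1)^{-1})$.

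\begin{lemma}\label{nonv}
$\alpha_1(t)+i\beta_1(t)\ne0$ for every $t>0$.
\end{lemma}

\begin{proof}
We use the standard argument of scattering theory. Put $K=A_1(t)-iE_1(t)$ and $\lambda=e^{-t}$. If the determinant vanishes, there is $g\ne0$ with $g=\pm\tilde N_1Kg$. Then $\langle Kg,g\rangle=\pm\langle Kg,\tilde N_1Kg\rangle$ is real. By (\ref{E1}), the entire function $\widehat{\Theta g}$ vanishes at $t$.

Hence $\hat f(s)=\widehat{\Theta g}(s)/(\lambda-e^{-s})$ defines a non-zero $f\in\cA$. By dominated convergence, $(\lambda+i\epsilon-M_1)^{-1}\Theta g\to f$ as $\epsilon\searrow0$. So $Kg=\Theta f$, and
$$
(\lambda-M_1)f=\Theta g=\pm\Theta\tilde N_1\Theta f=\pm N_1f .
$$
This contradicts Theorem \ref{th2}.
\end{proof}

\subsection{The continuous spectrum and how it is approached}

\begin{theorem}\label{th3}
Let $r=1$ and $q>0$. Restrict $\cP^\pm$ to the orthogonal complement in $\cH$ of its kernel and of the exceptional eigenfunction of Theorem \ref{th2}. The restriction is unitarily equivalent to multiplication by the variable on $L^2(0,1)$.
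\end{theorem}

\begin{proof}
For non-real $t\in{\cal R}$ the resolvent identity gives
$$
\Theta(e^{-t}-P_1^\pm)^{-1}\Theta=(1\mp K_1(t)\tilde N_1)^{-1}K_1(t).
$$
By Lemmas \ref{res} and \ref{nonv}, this stays bounded as $t$ approaches any compact subset of $(0,\infty)$, from either side. The range of $\Theta$ is dense, so the spectrum in $(0,1)$ is purely absolutely continuous. Outside $[0,1]$ the spectrum is discrete, and $1$ is not an eigenvalue. So the restriction is exactly the absolutely continuous part of $P_1^\pm$. Since $N_1$ is of trace class, the Kato--Rosenblum theorem \cite{RS} shows that this part is unitarily equivalent to $M_1$, which is multiplication by $e^{-t}$ on $L^2(m)$.
\end{proof}

\begin{theorem}\label{th4}
Fix $q>0$ and a sign. There is a real-analytic function $\xi$ on $(0,1)$ such that, as $r\nearrow1$, the resonances of $\cP^\pm$ satisfy
$$
\lambda_n=\rho^{-(n+q-\xi(\lambda_n)+o(1))},\qquad \lambda_n-\lambda_{n+1}=\delta\lambda_n\,(1+O(\delta)),
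$$
uniformly over those $n$ for which $\lambda_n$ lies in a given compact subset of $(0,1)$. Modulo $\pi$, the number $\pi\xi(\lambda)$ is the argument of $\det(1\mp N_1(\lambda+i0-M_1)^{-1})$.
\end{theorem}

\begin{proof}
By Lemma \ref{nonv} we can choose a real-analytic argument $\pi\xi_1(t)$ of $\alpha_1+i\beta_1$ on $(0,\infty)$. Let $I\subset(a,b)$ be a compact interval. For $r$ close to $1$, the function $\alpha_r+i\beta_r$ has an argument $\pi\xi_r$ on $I$ which is continuous in $r$ and tends to $\pi\xi_1$ in $C^1(I)$.

For $r<1$, Lemma \ref{res} and (\ref{ab}) give
$$
\det(1-e^tP_r^\pm)=\det(1-e^tM_r)\,\big(\alpha_r+\beta_r\cot\pi y\big).
$$
In ${\cal R}$ the functions $\det(1-e^tM_r)$ and $\sin\pi y$ have the same zeros, all simple. So on $I$ the left-hand side is a non-vanishing multiple of $\sin\pi(y+\xi_r)$. Thus, for $t\in I$, the number $e^{-t}$ is an eigenvalue if and only if
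$$
\Xi_r(t):=t/h-q+\xi_r(t)\in\Z .
$$
For $r$ close to $1$ the function $\Xi_r$ is strictly increasing, with $\Xi_r'=1/h+O(1)$. Consecutive eigenvalues therefore correspond to consecutive integers. Their logarithms differ by $h(1+O(h))$, which proves the second formula.

As the eigenvalues are simple, it also follows that $\Xi_r(-\log\lambda_n)=n+\ell_r$ for an integer $\ell_r$ independent of $n$. Each $\lambda_n$ is continuous in $r<1$ by Lemma \ref{str}, so $\ell_r$ is locally constant. It therefore equals a constant $\ell$ for $r$ close to $1$, and $\ell$ does not change when $I$ is enlarged. The first formula follows with $\xi(e^{-t})=\xi_1(t)-\ell$.
\end{proof}

For $q=1$, Theorems \ref{th1}--\ref{th4} give the conjecture of \cite{GI} in the following form.

\begin{corollary}
For $0<r<1$ the spectrum of the Perron--Frobenius operator on $\cH_r$ consists of $0$ and of simple eigenvalues $1=\lambda_0>\lambda_1>\dots>0$. As $r\nearrow1$, every point of $[0,1]$ lies within $O(\delta\log(1/\delta))$ of an eigenvalue, and the gap near $\lambda\in(0,1)$ is asymptotic to $\delta\lambda$. For $r=1$ the spectrum on $\cH_1=\cH$ is $[0,1]$, and apart from the kernel it is simple and purely absolutely continuous.
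\end{corollary}

\section{The induced map}\label{ind}

Let $0<z\le1$ and $\lambda=1/z$. Following \cite{PS}, \cite{GI}, consider
$$
\cQ_z=\sum_{n\ge1}z^n\cP_1\cP_0^{n-1}.
$$
For $z=1$ this is the transfer operator of the map induced by $F_r$, which is the Gauss map when $r=1$. Unless $r=z=1$, it acts on $\cH_r$ as $N_r(\lambda-M_r)^{-1}$. It is then similar to the compact self-adjoint operator
$$
B_z=(\lambda-M_r)^{-1/2}N_r(\lambda-M_r)^{-1/2}.
$$
For $r=1$, by (\ref{farey}), we may realise $B_z$ on $L^2(t^pdt)$ as
\begin{equation}\label{Bz}
B_z=T^{1/2}\cJ\,T^{1/2},\qquad T=\frac{e^{-t}}{\lambda-e^{-t}} .
\end{equation}
For $r=z=1$ we assume $q>1/2$. Then (\ref{Bz}) is still a Hilbert--Schmidt operator, and $\cQ_1$ is Mayer's operator, acting on the functions holomorphic in $|x-1|<3/2$ and continuous on the closure. It has the same non-zero eigenvalues as $B_1$, with the same algebraic multiplicities \cite{Ma}.

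\begin{lemma}\label{sq}
The non-zero eigenvalues of $B_z^2$ are simple.
\end{lemma}

\begin{proof}
Let $B_z^2\phi=\mu^2\phi$ with $\mu>0$ and $\phi$ real.

Suppose first that $r=1$. Put $\gamma=1/\mu$, $\varphi=e^tT^{1/2}\phi$ and $\psi=\gamma e^tT^{1/2}B_z\phi$. These functions satisfy (\ref{pair}). They lie in $L^1(t^pe^{-3t/4}dt)$ by the Cauchy--Schwarz inequality, since $e^{t/2}T\in L^1(t^pdt)$. Also $\lambda+\gamma^2>1$. The residue of $\varphi$ at $t_0=-\log\lambda$ is a real linear functional of $\phi$, and by Proposition \ref{key} it is injective on the real eigenspace. So the eigenspace has dimension one.

Now let $r<1$, and drop the index $r$. Both $V$ and $V^*$ are injective, so $V=M^{1/2}Y$ with $Y$ unitary. Hence $N=M^{1/2}\Sigma M^{1/2}$, where $\Sigma=YSY^*$ is a unitary involution. Put $T=M(\lambda-M)^{-1}$ and $\tilde M=\Sigma M\Sigma$. Then
$$
B_z^2=T^{1/2}\tilde M(\lambda-\tilde M)^{-1}T^{1/2}.
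$$
The vector $\psi=(\lambda-\tilde M)^{-1}T^{1/2}\phi$ depends injectively on $\phi$, and satisfies $T\tilde M\psi=\mu^2(\lambda-\tilde M)\psi$. That is,
$$
D\tilde M\psi=\lambda\psi,\qquad D=1+\mu^{-2}T .
$$
So it suffices to show that $D^{1/2}\tilde MD^{1/2}$ has simple non-zero eigenvalues.

In the basis $\chi_n$ the operators $D$ and $M$ are positive and diagonal, and $M^{1/2}\tilde MM^{1/2}=N^2$. Substitution in (\ref{chi}) gives
$$
N\chi_j=c_j\delta^q\rho^{-j-q}(\sqrt r+\delta w)^j .
$$
So $X_{jn}=\langle N\chi_j,e_n\rangle$ is the matrix $\binom jn$ up to positive diagonal factors, and the matrix of $N^2$ in the basis $\chi_n$ is $XX^{\rm t}$. By the Cauchy--Binet formula all its minors are positive. The same is then true of $D^{1/2}\tilde MD^{1/2}$, and Lemma \ref{gk} applies.
\end{proof}

\begin{theorem}\label{th5}
Let $0<r\le1$, $0<z\le1$ and $q>0$, with $q>1/2$ if $r=z=1$. The non-zero eigenvalues of $\cQ_z$ are real and algebraically simple. Ordered by decreasing modulus, they satisfy
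$$
\mu_0>-\mu_1>\mu_2>-\mu_3>\dots>0 .
$$
\end{theorem}

\begin{proof}
The operator $B_z/z$ is norm continuous in $z$, and extends to $z=0$ with value $N_r$. At $r=z=1$ the continuity follows by dominated convergence in the Hilbert--Schmidt norm. The rank is always infinite. This is clear except at $r=z=1$, where it follows from $B_z=CB_1C$ with $C$ a bounded multiplication operator and $z<1$.

By Lemma \ref{sq} and Lemma \ref{str}(2), the singular values $s_n(z)$ of $B_z/z$ are positive and strictly decreasing in $n$, also at $z=0$. They are continuous in $z$, and exactly one of $\pm s_n(z)$ is an eigenvalue. Each choice of sign holds on a closed set of values of $z$, so the sign does not depend on $z$. At $z=0$ it is $(-1)^n$.
\end{proof}

\begin{remark}
For $r=z=q=1$, Theorem \ref{th5} is the simplicity conjecture of Babenko and Yur'ev together with the sign conjecture of Mayer and Roepstorff \cite{MR}. This case was proved by Alkauskas \cite{Al}, who also obtained two-term asymptotics for $\mu_n$. He too deforms the operator to $z=0$, but he controls the eigenvalues through their power series in $z$. The argument above needs no estimates on these series, and covers all real $q>1/2$ and the whole family $F_r$, $0<r\le1$.
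\end{remark}

\begin{thebibliography}{BBCI2}

\bibitem[Al]{Al} G. Alkauskas, {\sl Transfer operator for the Gauss' continued fraction map. I. Structure of the eigenvalues and trace formulas}, arXiv:1210.4083, version 10 (2026).

\bibitem[An]{An} S. Angenent, {\sl The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. {\bf 390} (1988), 79--96.

\bibitem[BBCI1]{BBCI1} S. Ben Ammou, C. Bonanno, I. Chouari, S. Isola, {\sl On the leading eigenvalue of transfer operators of the Farey map with real temperature}, Chaos Solitons Fractals {\bf 71} (2015), 60--65.

\bibitem[BBCI2]{BBCI2} S. Ben Ammou, C. Bonanno, I. Chouari, S. Isola, {\sl On the spectrum of the transfer operators of a one-parameter family with intermittency transition}, arXiv:1506.02573.

\bibitem[Bo]{Bo} R. P. Boas, {\sl Entire Functions}, Academic Press, 1954.

\bibitem[BGI]{BGI} C. Bonanno, S. Graffi, S. Isola, {\sl Spectral analysis of transfer operators associated to Farey fractions}, Rend. Lincei Mat. Appl. {\bf 19} (2008), 1--23.

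\bibitem[DIK]{DIK} M. Degli Esposti, S. Isola, A. Knauf, {\sl Generalized Farey trees, transfer operators and phase transitions}, Commun. Math. Phys. {\bf 275} (2007), 297--329.

\bibitem[GK]{GK} F. R. Gantmacher, M. G. Krein, {\sl Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002.

\bibitem[GV]{GV} I. Gessel, G. Viennot, {\sl Binomial determinants, paths, and hook length formulae}, Adv. Math. {\bf 58} (1985), 300--321.

\bibitem[GI]{GI} M. Giampieri, S. Isola, {\sl A one-parameter family of analytic Markov maps with an intermittency transition}, Discrete Contin. Dyn. Syst. {\bf 12} (2005), 115--136; arXiv:math/0308020.

\bibitem[Is]{Is} S. Isola, {\sl On the spectrum of Farey and Gauss maps}, Nonlinearity {\bf 15} (2002), 1521--1539.

\bibitem[Mat]{Mat} H. Matano, {\sl Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 29} (1982), 401--441.

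\bibitem[Ma]{Ma} D. H. Mayer, {\sl On the thermodynamic formalism for the Gauss map}, Commun. Math. Phys. {\bf 130} (1990), 311--333.

\bibitem[MR]{MR} D. H. Mayer, G. Roepstorff, {\sl On the relaxation time of Gauss' continued-fraction map. II}, J. Stat. Phys. {\bf 50} (1988), 331--344.

\bibitem[Pr]{Pr} T. Prellberg, {\sl Towards a complete determination of the spectrum of a transfer operator associated with intermittency}, J. Phys. A {\bf 36} (2003), 2455--2461.

\bibitem[PS]{PS} T. Prellberg, J. Slawny, {\sl Maps of intervals with indifferent fixed points: thermodynamic formalism and phase transitions}, J. Stat. Phys. {\bf 66} (1992), 503--514.

\bibitem[RS]{RS} M. Reed, B. Simon, {\sl Methods of Modern Mathematical Physics}, vol. III, Academic Press, 1979.

\bibitem[Ru]{Ru} H. H. Rugh, {\sl Intermittency and regularized Fredholm determinants}, Invent. Math. {\bf 135} (1999), 1--24.

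\bibitem[Wa]{Wa} G. N. Watson, {\sl A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
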